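\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Lyapunov exponents at all energies and dynamical localization\\
for weakly coupled mixing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\vspace{.2cm}}

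\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional discrete Schr\"odinger operators whose potential is
a weakly coupled quasi-local function of a shift with uniform mixing rate
$n^{-\alpha}$. For every $\alpha>0$ we prove one explicit formula for the
Lyapunov exponent that holds uniformly on the whole spectrum, through the band
center and both band edges. The range of exponents in the error term is optimal,
up to one endpoint when $\alpha\leq\frac12$. If the spectral density of the
potential has no zeros, the Lyapunov exponent is at least $c\lambda^2$ at all
energies, and exponential dynamical localization holds in expectation.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a standard Borel space, and let $\PP$ be a probability measure
on $\Omega=\Sigma^\ZZ$ that is invariant under the left shift $S$. A bounded
centered function $V:\Omega\to\RR$ and a coupling constant $\lambda>0$ define
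the operators
\begin{equation}
\label{eq-H}
(H_{\lambda,\omega}\psi)(n)\;=\;\psi(n+1)+\psi(n-1)+\lambda V_n(\omega)\psi(n)\;,
\qquad V_n=V\circ S^n\;,
\end{equation}
on $\ell^2(\ZZ)$. We study their Lyapunov exponent $\gamma_\lambda(E)$ and their
quantum dynamics when $\lambda$ is small and $\PP$ is mixing at a polynomial rate.

\vspace{.2cm}

For independent potentials, $\gamma_\lambda(E)$ is given to leading order by
Thouless' formula \cite{PF}, except near the band center \cite{KW} and the band
edges \cite{Hal,DG}. Rigorous treatments of these anomalies are in
\cite{CK,Sch,SS1}. Chulaevsky and Spencer \cite{CS} extended Thouless' formula
to mixing potentials, and Bourgain and Schlag \cite{BS} proved localization for
the doubling and cat maps, both away from $E=0,\pm2$. The closest earlier work is
by Sadel and Schulz-Baldes \cite{SS2}. For $\psi$-mixing with exponent $\alpha>2$
and fixed $\eta$, they computed $\gamma_\lambda(\eta\lambda^2)$ with an error
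$\Oo(\lambda^{\frac{3\alpha+2}{\alpha+2}})$ and
$\gamma_\lambda(2+\eta\lambda^{4/3})$ with an error
$\Oo(\lambda^{\frac{3\alpha+2}{3\alpha+6}})$. They outlined, without a complete
proof, how to treat the intermediate energies, and they left the sign of the band
edge coefficient to numerical evaluation. Assuming uniform positivity of
$\gamma_\lambda$, they bounded the quantum dynamics by a power of $\log t$.

\vspace{.2cm}

Later progress concerns subshifts of finite type with bounded distortion and a
fixed point. There Avila, Damanik and Zhang \cite{ADZ1,ADZ2} proved, for
non-constant H\"older potentials and small $\lambda$, that the spectrum is pure
point, and that positivity of $\gamma_\lambda$ and almost sure dynamical
localization hold away from a finite set of energies. These results give no
asymptotics for $\gamma_\lambda$. The methods of \cite{CS,BS} were recently
adapted to divergence-type operators over the doubling map \cite{LWZ}.

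\vspace{.2cm}

Here we obtain a single formula for $\gamma_\lambda(E)$, uniform in $E$, for all
$\alpha>0$ and under a weaker notion of mixing than in \cite{SS2}. For
$\alpha>\frac12$ the two errors quoted above become $\Oo(\lambda^3)$ and
$\Oo(\lambda)$. We show that the error exponent is optimal, and we deduce uniform
positivity and dynamical localization with no exceptional energies. As in
\cite{Sch,SS1,SS2}, the anomalies are handled by solving a Poisson equation for a
limiting diffusion. There are two new ingredients. The correlation between
potential and phase is analyzed on all dyadic time scales up to almost the
localization length, instead of being cut off at one scale. And the Poisson
equations are solved with bounds uniform in the energy. The next section states
the results, and the remaining ones prove them.

\section{Set-up and results}
\label{sec-results}

Write $\Ff_{\leq n}$ and $\Ff_{\geq n}$ for the $\sigma$-algebras generated by
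the coordinates $\omega_j$ with $j\leq n$ and $j\geq n$. We assume uniform mixing
($\phi$-mixing) with an exponent $\alpha>0$:
\begin{equation}
\label{eq-mix}
|\PP(A\cap B)-\PP(A)\PP(B)|\;\leq\;C_0\,g^{-\alpha}\,\PP(A)\;,
\qquad A\in\Ff_{\leq0}\,,\;B\in\Ff_{\geq g}\,,\;g\geq1\;.
\end{equation}
The $\psi$-mixing condition of \cite{SS2} has an additional factor $\PP(B)$ on
the right, so it implies \eqref{eq-mix}. We normalize $|V|\leq1$ and
$\EE(V)=0$, and assume that $V$ is quasi-local with some rate $r<1$:
\begin{equation}
\label{eq-ql}
|V(\omega)-V(\omega')|\;\leq\;C_0\,r^m\qquad
\mbox{if $\omega$ and $\omega'$ agree on $[-m,m]$}\;.
\end{equation}
These hypotheses are in force throughout. The spectrum lies in
$[-2-\lambda,2+\lambda]$. Put $\Cc(t)=\EE(V_0V_t)$. By Lemma~\ref{lem-d} below,
the spectral density
$$
D(\varphi)\;=\;\lim_{N\to\infty}\frac1N\,
\EE\,\Bigl|\sum_{n=0}^{N-1}e^{in\varphi}V_n\Bigr|^2
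$$
exists and is continuous, even if $\Cc$ is not summable. The Lyapunov exponent is
$$
\gamma_\lambda(E)\;=\;\lim_{N\to\infty}\frac1N\,\EE\log\Bigl\|
\prod_{n=0}^{N-1}\begin{pmatrix}E-\lambda V_n&-1\\1&0\end{pmatrix}\Bigr\|\;,
$$
with later factors on the left. Set $\zeta=1-E^2/4$, and define $k\in[0,\pi]$ by
$E=2\cos k$ if $|E|\leq2$, and $k=0$ otherwise. The small parameter of the problem is
$$
\mu\;=\;\begin{cases}\lambda/\sin k&\mbox{if }\zeta\geq\lambda^{4/3}\;,\\
\max\{\lambda^{1/3},|\zeta|^{1/4}\}&\mbox{if }\zeta<\lambda^{4/3}\;.\end{cases}
$$
For $|E|\leq2+\lambda$ and $\lambda\leq1$ one has $\lambda\leq\mu\leq2\lambda^{1/4}$.

\vspace{.2cm}

Two scaling functions enter the result. The first is the band edge function of
\cite{Hal,DG},
\begin{equation}
\label{eq-A}
A(\xi)\;=\;\frac{\int_0^\infty t^{1/2}\,e^{-\xi t-t^3/12}\,dt}
{2\int_0^\infty t^{-1/2}\,e^{-\xi t-t^3/12}\,dt}\;>\;0\;.
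\end{equation}
Laplace's method gives $A(\xi)=\frac1{4\xi}(1+\Oo(\xi^{-3}))$ as $\xi\to\infty$,
and $A(\xi)\sim|\xi|^{1/2}$ as $\xi\to-\infty$. The second is the band center
function of \cite{KW,DG,SS2}. If $D(0)>0$, the operator
$$
\Ll_\eta\;=\;\tfrac18\bigl(D(0)\,\partial_\theta^2+
D(\pi)\,(\cos2\theta\;\partial_\theta)^2\bigr)-\tfrac\eta2\,\partial_\theta
$$
is elliptic on $\RR/\pi\ZZ$. It has a unique invariant probability density
$\rho_\eta$, which is positive, and we set
$$
B(\eta)\;=\;\int_0^\pi(1+\cos4\theta)\,\rho_\eta(\theta)\,d\theta\;.
$$
This function is even, continuous and positive, and
$B(\eta)=1+\Oo(|\eta|^{-1})$ by Lemma~\ref{lem-center}. Finally, let
\begin{equation}
\label{eq-Gamma}
\Gamma_\lambda(E)\;=\;\frac{D(2k)}{D(0)}\;\sigma\,A\Bigl(\frac\zeta{\sigma^2}\Bigr)\,
B\Bigl(\frac E{\lambda^2}\Bigr)\;,
\qquad\sigma=\Bigl(\frac{\lambda^2D(0)}2\Bigr)^{1/3}\;.
\end{equation}

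\begin{theo}
\label{theo-main}
Let $0<\beta\leq1$ and $\beta<2\alpha$. There are $\lambda_0>0$ and $C$ such that
the following holds for $0<\lambda\leq\lambda_0$.

\vspace{.1cm}

\noindent{\rm(i)} If $\zeta\geq\lambda^{4/3}$ and $E\neq0$, then
\begin{equation}
\label{eq-bulk}
\Bigl|\gamma_\lambda(E)-\frac{\lambda^2D(2k)}{8\sin^2k}\Bigr|\;\leq\;
C\Bigl(\mu^{2+\beta}+\frac{\mu^4}{|\sin2k|}\Bigr)\;.
\end{equation}
In this part, $\lambda_0$ and $C$ depend only on $\alpha,\beta,r,C_0$.

\vspace{.1cm}

\noindent{\rm(ii)} If $D(0)>0$, then for all $|E|\leq2+\lambda$
\begin{equation}
\label{eq-main}
|\gamma_\lambda(E)-\Gamma_\lambda(E)|\;\leq\;C\,\mu^{2+\beta}\;.
\end{equation}
\end{theo}

If $D$ has no zeros, the properties of $A$ and $B$ show that $\Gamma_\lambda(E)$
is comparable to $\mu^2$. Outside $[-2-\lambda,2+\lambda]$, the representation of
$\gamma_\lambda$ as the logarithmic potential of the density of states \cite{PF}
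shows that it increases with $|E|$. This gives the following.

\begin{coro}
\label{coro}
If $\min D>0$, then
$\gamma_\lambda(E)=\Gamma_\lambda(E)\,(1+\Oo(\lambda^{\beta/4}))$ uniformly on
$[-2-\lambda,2+\lambda]$. Moreover $\inf_{E\in\RR}\gamma_\lambda(E)\geq c\lambda^2$
for some $c>0$ and all small $\lambda$.
\end{coro}

The next result shows that $\min\{1,2\alpha\}$ is the true threshold for $\beta$.

\begin{theo}
\label{theo-sharp}
{\rm(i)} Let $V_n=\omega_n+\omega_{n-1}$, where the $\omega_n\in[-\frac12,\frac12]$
are independent, identically distributed and centered. For fixed
$k\in(0,\frac\pi2)$ with $k\neq\frac\pi3$,
$$
\gamma_\lambda(2\cos k)\;=\;\frac{\lambda^2D(2k)}{8\sin^2k}
-\lambda^3\,\frac{\cos k\;\EE(\omega_0^3)}{2\sin^2k}+\Oo(\lambda^4)\;.
$$
Hence \eqref{eq-bulk} and \eqref{eq-main} are false for $\beta>1$.

\vspace{.1cm}

\noindent{\rm(ii)} If $\alpha<\frac12$, then Theorem~{\rm\ref{theo-main}(i)} is
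false for every $\beta>2\alpha$.
\end{theo}

The estimates behind Theorem~\ref{theo-main} hold conditionally on the past. For
this reason they also yield large deviation bounds, and then localization.

\begin{theo}
\label{theo-loc}
Suppose $\min D>0$. For every sufficiently small $\lambda>0$ there are $C,c>0$
such that
$$
\EE\,\sup_{t\in\RR}\,\bigl|\langle m|e^{-itH_{\lambda,\omega}}|n\rangle\bigr|
\;\leq\;C\,e^{-c|n-m|}\;,\qquad m,n\in\ZZ\;.
$$
Almost surely, the spectrum is pure point and all eigenfunctions decay exponentially.
\end{theo}

\begin{rem}{\rm
The hypotheses hold with every $\alpha$ for H\"older functions and Gibbs measures
on mixing subshifts of finite type \cite{Bow}, hence for the doubling and cat maps.
For $V_n=\cos(2\pi2^nx)$ one has $D\equiv\frac12$, so Corollary~\ref{coro} gives
$\gamma_\lambda\geq c\lambda^2$ on the whole real line.}
\end{rem}

\begin{rem}{\rm
By Theorem~\ref{theo-loc}, all averaged moments of the position operator are
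bounded in time. At weak coupling and for $\min D>0$, this replaces the
logarithmic bound of \cite[Theorem~2]{SS2}. We make no claim at large coupling.
The spectral localization of \cite{ADZ2} needs no condition on $D$, but for
dynamical localization some non-degeneracy is required, as random polymer models
show \cite{JSS}.}
\end{rem}

\begin{rem}{\rm
We do not decide the endpoint $\beta=2\alpha$ for $\alpha\leq\frac12$. The
counterexample in Theorem~\ref{theo-sharp}(ii) is a family of processes satisfying
\eqref{eq-mix} with a common constant; we do not claim optimality within the
smaller $\psi$-mixing class. The condition $D(0)>0$ is also assumed in \cite{SS2},
whereas the condition $D(\pi)>0$ made there is not needed here.}
\end{rem}

Below, $\lambda$ is small. Constants in $\Oo(\cdot)$ and $\lesssim$ are uniform in
$\lambda$, $E$ and the initial conditions, while $C_\lambda$ may depend on
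$\lambda$. The letter $\eps$ denotes an arbitrarily small positive number that may
change from line to line. Constants may depend on $\eps$ and on the order $\nu$ of
a moment.

\section{Normal forms and phase dynamics}
\label{sec-normal}

The substitution $\psi(n)\mapsto(-1)^n\psi(n)$ exchanges $(E,V)$ and $(-E,-V)$, and
it leaves $\Gamma_\lambda$ unchanged. So assume $0\leq E\leq2+\lambda$. Put
$$
s=\max\{|\zeta|^{1/2},\lambda^{2/3}\}\;,\qquad\delta=\lambda s^{-3/2}\leq1\;.
$$
In the coordinates $x_n=\bigl(\psi(n),\,s^{-1}(\psi(n-1)-\frac E2\psi(n))\bigr)$,
the eigenvalue equation reads $x_{n+1}=T_nx_n$, with
$$
T_n=\bigl(\tfrac E2{\bf1}+sY\bigr)\,e^{\frac\lambda sV_nX}\;,\qquad
X=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-1\\ \zeta/s^2&0\end{pmatrix}.
$$
The change of basis and its inverse are bounded by $C_\lambda$. There are two regimes.

\vspace{.1cm}

\noindent{\it Elliptic regime}, $\zeta\geq\lambda^{4/3}$. Here $s=\sin k$,
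$\mu^2=s\delta^2$ and $T_n=R_k\,e^{\mu V_nX}$, where $R_k$ is the rotation by $k$.

\vspace{.1cm}

\noindent{\it Edge regime}, $\zeta<\lambda^{4/3}$. Here $\mu^2=s$ and
$T_n=e^{\tau\mu^2Y}e^{\mu\delta V_nX}$, where
$\tau=\arcsin(\sqrt\zeta)/\sqrt\zeta=1+\Oo(\mu^4)$.

\vspace{.2cm}

For a function $\Phi$ on $\RR^2\setminus\{0\}$ let
$\Xx\Phi(x)=\partial_t\Phi(e^{tX}x)|_{t=0}$, and define $\Yy$ likewise. If $\theta$
is the polar angle of $x$, then $\Xx=\cos^2\theta\,\partial_\theta$ and
$\Yy=\chi\,\partial_\theta$ on functions of $\theta$, where
$\chi=\sin^2\theta+\zeta s^{-2}\cos^2\theta$. Moreover
$$
\Xx\log|x|=\sin\theta\cos\theta\;,\qquad
\Yy\log|x|=(\zeta s^{-2}-1)\sin\theta\cos\theta\;.
$$
For $E>2$ the drift $\chi$ has a repelling zero, near which the noise acts on the
scale $\delta$. To resolve this scale we use the coordinate
$$
y=\int_0^\theta\frac{d\theta'}{J(\theta')}\;,\qquad
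J=\begin{cases}1&\mbox{in the elliptic regime,}\\
(\delta^2+\chi^2)^{1/2}&\mbox{in the edge regime.}\end{cases}
$$
Then $\delta\Xx=p_X\partial_y$ and $\Yy=p_Y\partial_y$, with
$p_X=\delta\cos^2\theta/J$ and $p_Y=\chi/J$. In the edge regime,
$$
\partial_y\theta=J\;,\quad\partial_yJ=\chi\,\partial_\theta\chi\;,\quad
\partial_y\frac\delta J=-\frac\delta J\,\frac\chi J\,\partial_\theta\chi\;,\quad
\partial_y\frac\chi J=\frac{\delta^2}{J^2}\,\partial_\theta\chi\;.
$$
So in both regimes each $y$-derivative of $p_X$, $p_Y$, $\cos\theta$ and
$\sin\theta$ is bounded uniformly in $\lambda$ and $E$.

Fix a deterministic $x_0\neq0$. The phases $y_n\in\RR$ of $x_n$, $n\geq0$, satisfy
\begin{equation}
\label{eq-dyn}
y_{n+1}\;=\;y_n+k_0+\mu V_n\,p(y_n)+\mu^2q(y_n,V_n)\;,
\end{equation}
where $q$ is uniformly bounded and uniformly Lipschitz. Here $(k_0,p)=(k,\cos^2)$ in
the elliptic regime, and $(k_0,p)=(0,p_X)$ in the edge regime. The next lemma is
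from \cite{CS,SS2}.

\begin{lemma}
\label{lem-var}
If $\omega,\omega'$ agree on $(-\infty,n+g]$, $g\geq0$, then
$|y_n(\omega)-y_n(\omega')|\lesssim\mu r^g$.
\end{lemma}

\pf By \eqref{eq-dyn} and \eqref{eq-ql}, the difference is at most
$C\mu\sum_{m<n}(1+C\mu)^{n-m}r^{n+g-m}$, and $(1+C\mu)r\leq\sqrt r$ for small
$\lambda$. \qed

Freezing the coordinates beyond $n+g$ at a reference symbol therefore replaces $y_n$
by an $\Ff_{\leq n+g}$-measurable variable, with an error $\Oo(\mu r^g)$.

\section{Consequences of mixing}
\label{sec-mixing}

Let $\PP_n$ and $\EE_n$ denote conditional probability and expectation given
$\Ff_{\leq n}$. By \eqref{eq-mix}, the restrictions of $\PP_n$ and $\PP$ to
$\Ff_{\geq n+g}$ are almost surely within $C_0g^{-\alpha}$ in total variation.
H\"older's inequality gives, for $\Ff_{\geq n+g}$-measurable $U$,
\begin{equation}
\label{eq-holder}
|\EE_nU-\EE U|\;\lesssim\;g^{-\alpha(1-1/\nu)}\,
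\bigl(\EE_n|U|^\nu+\EE|U|^\nu\bigr)^{1/\nu}\;.
\end{equation}

\begin{lemma}
\label{lem-mix}
Let $K,K'$ be integer intervals of length $\Oo(\ell)$, and let $2\leq\nu<\infty$.
Almost surely, the following bounds hold for all coefficients $|a_j|,|a'_m|\leq1$.

\vspace{.1cm}

\noindent{\rm(a)} If $K\subset(n,\infty)$, then
$\bigl(\EE_n|\sum_{j\in K}a_jV_j|^\nu\bigr)^{1/\nu}\lesssim\ell^{1/2+\eps}$.

\vspace{.1cm}

\noindent{\rm(b)} If $K,K'\subset[n+g,\infty)$ and $\ell\lesssim g$, then
$$
\Bigl|\sum_{j\in K}a_j\,\EE_nV_j\Bigr|\lesssim g^{-\alpha+\eps}\ell^{1/2}\;,\qquad
\Bigl|\sum_{m\in K',\,j\in K}a'_ma_j\bigl(\EE_n(V_mV_j)-\Cc(j-m)\bigr)\Bigr|
\lesssim g^{-\alpha+\eps}\ell\;.
$$
{\rm(c)} If $K'\subset(-\infty,0]$ and $K\subset[\ell,\infty)$, then
$|\sum_{m\in K',\,j\in K}a'_ma_j\,\Cc(j-m)|\lesssim\ell^{1-\alpha+\eps}$.
\end{lemma}

\pf By continuity in the coefficients, it suffices to treat fixed ones.

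(a) Consider centered variables $U_1,\dots,U_\ell$ with $|U_i|\leq1$, which depend on
disjoint nonempty finite intervals of coordinates, in increasing order and to the
right of $n$. Let $f(\ell)\leq\ell$ be the best almost sure bound on
$(\EE_n|\sum U_i|^\nu)^{1/\nu}$ over all such families. Split $M\ell$ such variables
into $M$ blocks. Dropping the first $g$ terms of a block and using
\eqref{eq-holder}, we see that its conditional mean given the preceding coordinates
is at most $g+Cg^{-\alpha/2}f(\ell)$. Burkholder's inequality for the conditionally
centered blocks gives
$$
f(M\ell)\;\leq\;C_\nu\sqrt M\,f(\ell)+M\bigl(g+Cg^{-\alpha/2}f(\ell)\bigr)\;.
$$
Choose first $M$ and then $g$ so large that
$f(M\ell)\leq M^{1/2+\eps}f(\ell)+Mg$. As $f$ is nondecreasing,
$f(\ell)\lesssim\ell^{1/2+\eps}$. Now let $m=\lceil\ell^\eps\rceil$, and replace $V_j$
by a centered function of the coordinates in $[j-m,j+m]$, with error $\Oo(r^m)$.
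Discard the first $m$ terms and split the others into residue classes modulo
$2m+1$. The bound on $f$ applies to each class, which proves (a).

(b) Replace $V_j$ by a function of the coordinates within distance $g/2$ of $j$. The
total error is $\Oo(\ell^2r^{g/2})$. Then apply \eqref{eq-holder} with large $\nu$,
together with (a).

(c) Approximate $\sum a'_mV_m$ by an $\Ff_{\leq\ell/2}$-measurable variable, and use
(b) and (a). \qed

For a sequence $W$, let $[W]_\ell$ be its average over $[\ell,2\ell)$. Then
\begin{equation}
\label{eq-dyadic}
[W]_{2\ell}-[W]_\ell\;=\;\frac1{2\ell}\sum_{b\in\{\ell,2\ell\}}\;
\sum_{j=\ell}^{2\ell-1}\bigl(W(j+b)-W(j)\bigr)\;.
\end{equation}
For $\ell$ a power of $2$, put $d_\ell(\varphi)=\frac12\Cc(0)+[W]_\ell$, where
$W(j)=\sum_{t=1}^j\Cc(t)e^{it\varphi}$. The following lemma is a quantitative form
of a dyadic argument that goes back to Ibragimov \cite{Ibr}.

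\begin{lemma}
\label{lem-d}
The limit $d=\lim d_\ell$ exists, $\|d-d_\ell\|_\infty\lesssim\ell^{-\alpha+\eps}$,
and $|d(\varphi)-d(\varphi')|\lesssim|\varphi-\varphi'|^{\beta/2}$. Moreover
$D=2\,\re d$, and $d(0)$ and $d(\pi)$ are real.
\end{lemma}

\pf We have $W(j+b)-W(j)=\sum_{m=-b}^{-1}\Cc(j-m)e^{i(j-m)\varphi}$. So
\eqref{eq-dyadic} and Lemma~\ref{lem-mix}(c) give
$\|d_{2\ell}-d_\ell\|_\infty\lesssim\ell^{-\alpha+\eps}$. This difference is a
trigonometric polynomial of degree less than $4\ell$. Bernstein's inequality and
$\beta/2<\alpha$ give the H\"older bound. The continuous function $2\,\re d$ has
Fourier coefficients $\Cc(t)$, so it equals $D$ by Fej\'er's theorem. \qed

\section{Reduction to Birkhoff sums}
\label{sec-birk}

Let $L$ be the largest power of $2$ below $\mu^{-2+\eps_0}$. Since $\beta<2\alpha$,
we can fix $\eps_0>0$ so small that, for small $\eps$,
\begin{equation}
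\label{eq-L}
L^{-\alpha+\eps}\lesssim\mu^\beta\;,\qquad L^{-1/2-\alpha+\eps}\lesssim\mu^{1+\beta}\;.
\end{equation}
Fix $n_0\geq0$ and a large $N$. Let $U$ be an expression in the variables $y_m,V_m$
with $|m|\leq4L$, and let $U^{(n)}$ be the same expression in $y_{n+m},V_{n+m}$. We put
$$
I(U)\;=\;\frac1N\sum_{n=n_0+5L}^{n_0+N-1}\EE_{n_0}\,U^{(n)}\;,\qquad I(f)=I(f(y_0))\;.
$$
Shifting the time indices in $U$ changes $I(U)$ only by boundary terms.
{\it In Sections~\ref{sec-birk} to~\ref{sec-appl}, terms bounded by $C_\lambda/N$ are
omitted from all relations involving $I$.} With this convention $I$ is shift
invariant, and
$$
\hat\gamma\;:=\;\frac1N\,\EE_{n_0}\log\frac{|x_{n_0+N}|}{|x_{n_0}|}\;=\;
I\bigl(\log|T_0x_0|-\log|x_0|\bigr)\;.
$$
For $T\in{\rm SL}(2,\RR)$, the average of $\log|Tx|$ over unit vectors lies between
$\log\|T\|-\log2$ and $\log\|T\|$. Taking $n_0=0$, averaging over $\omega$ and $x_0$,
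and letting $N\to\infty$, we see that any uniform estimate on $\hat\gamma$ also holds
for $\gamma_\lambda(E)$.

In the edge regime put $\Kk h=\frac12D(0)\,p\,h'$. In the elliptic regime define
$\Kk=\Kk_k$ on $\pi$-periodic functions by
$$
\Kk_k\,e^{2im\theta}\;=\;2im\;d(2mk)\,\cos^2\theta\;e^{2im\theta}\;.
$$
By Lemma~\ref{lem-d},
\begin{equation}
\label{eq-Kcont}
\|\Kk_kh\|_\infty\lesssim\|h\|_{C^3}\;,\qquad
\|(\Kk_k-\Kk_{k'})h\|_\infty\lesssim|k-k'|^{\beta/2}\,\|h\|_{C^3}\;.
\end{equation}

\begin{proposi}
\label{prop-key}
Let $h$ be a $C^3$ function of $y$ that is $\pi$-periodic in $\theta$. Then
$$
I\Bigl(\mu V_0\,h(y_0)+\tfrac12\mu^2V_0^2\,(ph')(y_0)\Bigr)\;=\;
\mu^2I(\Kk h)+\Oo\bigl(\mu^{2+\beta}\|h\|_{C^3}\bigr)\;.
$$
\end{proposi}

To prepare the proof, remove the rotation by setting
$$
z_m=y_m-mk_0\;,\qquad p_m(z)=p(z+mk_0)\;,\qquad h_m(z)=h(z+mk_0)\;.
$$
For an integer interval $K=[a,b)$ let
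$$
P_K(z)=\sum_{m\in K}V_m\,p_m(z)\;,\qquad R_K=z_b-z_a-\mu P_K(z_a)\;,\qquad
Z_K=\max_{a\leq m\leq b}|z_m-z_a|\;.
$$
The remainder $R_K$ is estimated by a bisection argument from rough path theory
\cite{Dav}.

\begin{lemma}
\label{lem-incr}
Let $K\subset(n_0,\infty)$ have length $\ell\leq4L$. In $L^\nu(\PP_{n_0})$, the
variables $\|P_K\|_{C^1}$, $Z_K$ and $R_K$ have norms $\Oo(\ell^{1/2+\eps})$,
$\Oo(\mu\ell^{1/2+\eps})$ and $\Oo(\mu^2\ell^{1+\eps})$, respectively.
\end{lemma}

\pf Let $M=1+\max_{K'\subset K}|K'|^{-1/2}\|P_{K'}\|_{C^1}$, the maximum being over
subintervals. In both regimes, $p_m$ is a combination of at most three fixed
functions with bounded coefficients. So Lemma~\ref{lem-mix}(a) with a large
exponent, and a union bound, show that all $L^\nu$ norms of $M$ are $\Oo(\ell^\eps)$.

Put $\hat\mu=C\mu M$, and let $r_j$ be the maximum of $|R_{K'}|$ over subintervals of
length at most $2^j$. Then $r_0\leq\hat\mu^2$ if $C$ is large. For $K'=[a,b)$ and
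$K''=[b,c)$,
$$
R_{K'\cup K''}=R_{K'}+R_{K''}+\mu\bigl(P_{K''}(z_b)-P_{K''}(z_a)\bigr)\;.
$$
Hence $r_{j+1}\leq2r_j+\hat\mu2^{j/2}(\hat\mu2^{j/2}+r_j)$. By induction,
$r_j\leq(j+1)2^j\hat\mu^2$ as long as $(j+1)2^{j/2}\hat\mu\leq1$. So on the event
$\hat\mu\,\ell^{1/2}\log(2\ell)\leq c$ we have
$|R_K|\lesssim\hat\mu^2\ell\log(2\ell)$ and $Z_K\lesssim\hat\mu\ell^{1/2}$. Since
$\ell\leq4\mu^{-2+\eps_0}$, the complementary event has probability smaller than
any power of $\mu$. On it we use the trivial bound $Z_K+|R_K|\lesssim\mu\ell$. \qed

\noindent{\bf Proof} of Proposition~\ref{prop-key}. Normalize $\|h\|_{C^3}=1$. Below,
$\ell\leq L$ and $g\leq L$ are powers of $2$, and $K=[\ell,2\ell)$. Put
$$
\kappa(\ell)\;=\;\mu^\beta\ell^{\beta/2-\alpha+\eps}+L^{-\alpha+\eps}\;.
$$
As $\beta\leq1$ and $\mu^2\ell\leq1$, we have
$\mu\ell^{1/2-\alpha+\eps}\leq\mu^\beta\ell^{\beta/2-\alpha+\eps}$. By \eqref{eq-L},
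$\sum_\ell\kappa(\ell)\lesssim\mu^\beta$.

\vspace{.1cm}

{\it Step 1: two decoupling bounds.} Suppose that the variables $U_j$, $j\in K$,
change by at most $\Delta$ when the coordinates beyond $\ell/2$ are changed. Freezing
these coordinates and using Lemma~\ref{lem-mix}(b) gives
\begin{equation}
\label{eq-T1}
\Bigl|I\Bigl(\sum_{j\in K}V_jU_j\Bigr)\Bigr|\;\lesssim\;
\ell^{1/2-\alpha+\eps}\,I\bigl(\max_j|U_j|\bigr)+\ell\,\Delta\;.
\end{equation}
Next let $b\leq\min\{2\ell,L\}$, and let
$$
Q^\circ(z)=\sum_{m,j}\bigl(V_mV_j-\Cc(j-m)\bigr)f_m(z)\tilde f_j(z)\;,
$$
where $m$ and $j$ run over subintervals of $[-b,2\ell)$, and the deterministic
functions $f_m,\tilde f_j$ are bounded in $C^1$. We claim that
\begin{equation}
\label{eq-T2}
|I(Q^\circ(z_{-b-\ell}))|\;\lesssim\;\ell\,\kappa(\ell)\;.
\end{equation}
For $g\geq\ell$, condition at time $-b-\lceil g/2\rceil$. By Lemma~\ref{lem-mix}(b),
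the conditional expectation of $Q^\circ(\cdot)$ has $C^1$ norm
$\Oo(g^{-\alpha+\eps}\ell)$. By Lemma~\ref{lem-var}, replacing $z_{-b-g}$ and
$z_{-b-2g}$ by variables measurable at that time costs $\Oo(\ell^2\mu r^{g/2})$.
With Lemma~\ref{lem-incr} we obtain, for $g<L$,
$$
\bigl|I\bigl(Q^\circ(z_{-b-g})-Q^\circ(z_{-b-2g})\bigr)\bigr|\lesssim
\ell\,\mu\,g^{1/2-\alpha+\eps}\;,\qquad
|I(Q^\circ(z_{-b-L}))|\lesssim\ell\,L^{-\alpha+\eps}\;.
$$
Summing over $g=\ell,2\ell,\dots,L/2$ proves \eqref{eq-T2}. The case $m=j=0$, $b=0$,
$\ell=1$, together with $z_0-z_{-1}=\Oo(\mu)$, gives
\begin{equation}
\label{eq-square}
I\bigl(V_0^2\,(ph')(y_0)\bigr)\;=\;\Cc(0)\,I(ph')+\Oo(\mu^\beta)\;.
\end{equation}

{\it Step 2: one scale.} Define
$$
u(j)=I\bigl(V_j\,h_j(z_0)\bigr)\;,\qquad
W(j)=\sum_{t=1}^j\Cc(t)\,I\bigl(p(y_0)\,h'(y_0+tk_0)\bigr)\;.
$$
We show that, for $\ell\leq L/2$ and $b\in\{\ell,2\ell\}$,
\begin{equation}
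\label{eq-scale}
\sum_{j\in K}\bigl(u(j)-u(j+b)\bigr)\;=\;
\mu\sum_{j\in K}\bigl(W(j+b)-W(j)\bigr)+\Oo\bigl(\mu\,\ell\,\kappa(\ell)\bigr)\;.
\end{equation}
Let $K'=[-b,0)$. By shift invariance, $u(j+b)=I(V_jh_j(z_{-b}))$. Taylor's formula gives
$$
h_j(z_0)-h_j(z_{-b})=\mu P_{K'}(z_{-b})\,h'_j(z_{-b})+U_j\;,
$$
$$
U_j=h_j'(z_{-b})\,R_{K'}+(z_0-z_{-b})^2\int_0^1(1-t)\,
h_j''\bigl(z_{-b}+t(z_0-z_{-b})\bigr)\,dt\;.
$$
By Lemma~\ref{lem-incr}, $I(\max_j|U_j|)\lesssim\mu^2\ell^{1+\eps}$. Furthermore
$$
R_{K'}=\sum_{m\in K'}\Bigl(\mu V_m\bigl(p_m(z_m)-p_m(z_{-b})\bigr)+\mu^2q(y_m,V_m)\Bigr)\;,
\qquad|z_m-z_{-b}|\lesssim\mu\ell\;.
$$
So Lemma~\ref{lem-var} and \eqref{eq-ql} allow $\Delta\lesssim\mu^2\ell^2r^{\ell/2}$
in \eqref{eq-T1}. The $U_j$ thus contribute $\Oo(\mu\ell\kappa(\ell))$ to
\eqref{eq-scale}. The remaining term is $\mu I(Q(z_{-b}))$, where
$$
Q(z)=\sum_{j\in K}V_j\,P_{K'}(z)\,h_j'(z)\;,\qquad
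\bar Q(z):=\EE\,Q(z)=\sum_{m\in K',\,j\in K}\Cc(j-m)\,(p_mh_j')(z)\;.
$$
We now make three replacements, each at a cost $\Oo(\ell\kappa(\ell))$.

First, $I(Q(z_{-b}))$ is replaced by $I(Q(z_{-b-\ell}))$. For this apply
\eqref{eq-T1} to the variables $(P_{K'}h_j')(z_{-b})-(P_{K'}h_j')(z_{-b-\ell})$. Their
maximum has mean $\Oo(\mu\ell^{1+\eps})$ by Lemma~\ref{lem-incr}, and
$\Delta\lesssim\mu\ell^2r^{\ell/2}$.

Second, $I(Q(z_{-b-\ell}))$ is replaced by $I(\bar Q(z_{-b-\ell}))$, using \eqref{eq-T2}.

Third, in the $(m,j)$ term of $\bar Q$ the argument $z_{-b-\ell}$ is replaced by
$z_m$. The change is
$$
\int dz\sum_{m\in K',\,j\in K}\Cc(j-m)\,\iota_m(z)\,(p_m'h_j'+p_mh_j'')(z)\;,
$$
where $\iota_m$ is the signed indicator function of the interval from $z_{-b-\ell}$
to $z_m$. The integrand is $\Oo(\ell^{1-\alpha+\eps})$ by Lemma~\ref{lem-mix}(c), and
it is supported in an interval of length $2Z_{[-b-\ell,0)}$. So the mean change is
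$\Oo(\mu\ell^{3/2-\alpha+\eps})$.

After these replacements we are left with
$\sum_{m,j}\Cc(j-m)I((p_mh_j')(z_m))$. By shift invariance this equals
$\sum_{j\in K}(W(j+b)-W(j))$, which proves \eqref{eq-scale}. The same argument applies
with $\ell=b=1$ and $K=\{0\}$, where the bounds \eqref{eq-T1} and
Lemma~\ref{lem-mix}(c) are trivial. It gives $u(0)-u(1)=\mu W(1)+\Oo(\mu^{1+\beta})$.

\vspace{.1cm}

{\it Step 3: summation over scales.} By \eqref{eq-dyadic} and \eqref{eq-scale},
$[u+\mu W]_{2\ell}-[u+\mu W]_\ell=\Oo(\mu\kappa(\ell))$. Hence
$$
u(0)=[u]_L+\mu[W]_L+\Oo(\mu^{1+\beta})\;.
$$
By \eqref{eq-T1} and \eqref{eq-L},
$|[u]_L|\lesssim L^{-1/2-\alpha+\eps}\lesssim\mu^{1+\beta}$. Together with
\eqref{eq-square}, this is the assertion with $d_L$ in place of $d$ in the definition
of $\Kk$ (recall that $d(0)=\frac12D(0)$). By Lemma~\ref{lem-d} and \eqref{eq-L},
passing from $d_L$ to $d$ changes $\Kk h$ by $\Oo(\mu^\beta)$. \qed

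\section{Oscillatory sums inside the band}
\label{sec-bulk}

For a function $F$ that is $\pi$-periodic in $\theta$, write
$\|F\|=\|\partial_yF\|_{C^4}$ and $\Phi(x)=\log|x|+F(\theta)$. In this section we work
in the elliptic regime. Since $R_k^{-1}x_{n+1}=e^{\mu V_nX}x_n$, Taylor's formula gives
$$
\log|x_{n+1}|+F(\theta_{n+1}-k)=\Phi(x_n)+\mu V_n\,\Xx\Phi(\theta_n)
+\tfrac12\mu^2V_n^2\,\Xx^2\Phi(\theta_n)+\Oo\bigl(\mu^3(1+\|F\|)\bigr)\;.
$$
Proposition~\ref{prop-key} with $h=\Xx\Phi$ yields
\begin{equation}
\label{eq-master}
\hat\gamma\;=\;I\bigl(F-F(\cdot-k)\bigr)+\mu^2I(\Kk_k\Xx\Phi)+
\Oo\bigl(\mu^{2+\beta}(1+\|F\|)\bigr)\;.
\end{equation}
The same computation without the term $\log|x|$ yields
\begin{equation}
\label{eq-master0}
I\bigl(F-F(\cdot-k)\bigr)+\mu^2I(\Kk_k\Xx F)\;=\;\Oo\bigl(\mu^{2+\beta}\|F\|\bigr)\;.
\end{equation}
Taking $F=e^{2im\theta}$ in \eqref{eq-master0} gives
\begin{equation}
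\label{eq-osc}
|I(e^{2im\theta})|\;\lesssim\;\min\{1,\mu^2/|\sin mk|\}\;,\qquad m=1,2\;.
\end{equation}
From $\Xx\log|x|=\frac12\sin2\theta$ one finds
\begin{equation}
\label{eq-Klog}
\Kk_k\Xx\log|x|\;=\;\tfrac14\,\re\Bigl(d(2k)\bigl(1+2e^{2i\theta}+e^{4i\theta}\bigr)\Bigr)\;.
\end{equation}
So \eqref{eq-master} with $F=0$ shows that
\begin{equation}
\label{eq-thouless}
\hat\gamma\;=\;\tfrac18\,\mu^2D(2k)+\Oo\bigl(\mu^{2+\beta}+\mu^4/|\sin2k|\bigr)\;.
\end{equation}
This proves Theorem~\ref{theo-main}(i). All constants used so far depend only on
$\alpha,\beta,r,C_0$.

\section{Poisson equations for the limiting diffusions}
\label{sec-poisson}

In this section and the next, $D(0)>0$. We need solutions whose bounds do not
deteriorate as the rescaled energy tends to infinity.

\begin{lemma}
\label{lem-ode}
Let $u$ be a smooth periodic solution of $au'+bu=f$. Suppose that $a\geq0$,
$a+|b|\geq M^{-1}$ and $\|a\|_{C^4}+\|b\|_{C^4}\leq M$. Then
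$\|u\|_{C^4}\leq C(\|u\|_\infty+\|f\|_{C^4})$, where $C$ depends only on $M$ and not on
the period. If $|b|\geq M^{-1}$ everywhere, then also $\|u\|_\infty\leq M\|f\|_\infty$.
\end{lemma}

\pf At a maximum of $|u|$ one has $bu=f$, which gives the last claim. Let
$1\leq j\leq4$, and consider a maximum of $|u^{(j)}|$. Differentiating the equation
$j$ times and $j-1$ times shows that, at this point, both $(b+ja')u^{(j)}$ and
$au^{(j)}$ are $\Oo(\|u\|_{C^{j-1}}+\|f\|_{C^j})$. As $a\geq0$, we have
$|a'|^2\leq2Ma$. Hence $a+|b+ja'|\geq c(M)>0$, and the claim follows by induction. \qed

\begin{lemma}
\label{lem-center}
One has $|B(\eta)-1|\lesssim(1+|\eta|)^{-1}$. There is a $\frac\pi2$-periodic $F$ with
$\Ll_\eta F=1+\cos4\theta-B(\eta)$ and $\|F'\|_{C^4}\lesssim(1+|\eta|)^{-1}$.
\end{lemma}

\pf The first claim follows from $\int\rho_\eta\,\Ll_\eta\sin4\theta=0$. The
coefficients of $\Ll_\eta$ are $\frac\pi2$-periodic, so a smooth $F$ exists by the
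Fredholm alternative. The function $u=F'$ solves a first order equation as in
Lemma~\ref{lem-ode}, with $a\geq D(0)/8$ and $b=-\eta/2+\Oo(1)$. For large $|\eta|$,
divide by $|\eta|$ and apply that lemma. For bounded $\eta$, note that $u$ has a zero,
so it is bounded by Gronwall's inequality; then apply the lemma. \qed

For the band edge, put $\Ll=\frac12D(0)\,\delta^2\Xx^2+\Yy$ and $\xi=\zeta/\sigma^2$. By
the asymptotics of $A$, we have $\sigma A(\xi)\lesssim s$ in both regimes. In the
elliptic regime,
\begin{equation}
\label{eq-Aell}
\sigma A(\xi)\;=\;\tfrac18\,\mu^2D(0)\,\bigl(1+\Oo(\delta^4)\bigr)\;.
\end{equation}

\begin{lemma}
\label{lem-edge}
There is a smooth $\pi$-periodic $F$ such that $\Phi=\log|x|+F(\theta)$ satisfies
$s\,\Ll\Phi=\sigma A(\xi)$. One has $\|F\|\lesssim\delta^2$ in the elliptic regime and
$\|F\|\lesssim1$ in the edge regime.
\end{lemma}

\pf {\it Construction.} Introduce the Riccati variable $z=-\frac s\sigma\tan\theta$.
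Write $\Phi=\log(|x|\,|\cos\theta|)+\Psi(z)$ and $G=\Psi'$. Using
$\frac12D(0)\delta^2s^3=\sigma^3$, one finds
\begin{equation}
\label{eq-ric}
s\,\Ll\Phi=\sigma\bigl(G'-(\xi+z^2)G+z\bigr)\;,\qquad
\partial_\theta F=\frac\sigma s\Bigl(z-\Bigl(\frac{s^2}{\sigma^2}+z^2\Bigr)G(z)\Bigr)\;.
\end{equation}
With $P(z)=\xi z+z^3/3$ and $A=A(\xi)$, the required equation is solved by
\begin{equation}
\label{eq-G}
G(z)=e^{P(z)}\int_z^\infty(w-A)\,e^{-P(w)}\,dw
=\int_0^\infty(z+t-A)\,e^{-\xi t-t(z+t/2)^2-t^3/12}\,dt\;.
\end{equation}
For $v=1/z$, the substitution $t\mapsto tv^2$ gives
$$
G=v\int_0^\infty(1+tv^3-Av)\,\exp\bigl(-t(1+\xi v^2+tv^3+t^2v^6/3)\bigr)\,dt\;.
$$
Since $1+w+w^2/3\geq\frac14$, this is smooth in $(v,\xi)$ near $v=0$, and
$G=v+\Oo(v^2)$. So $\partial_\theta F$ extends smoothly through $\theta=\frac\pi2$.

To see that $F$ is periodic, integrate the last expression in \eqref{eq-G} over
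$z\in[-R,R]$, writing $z+t-A=(z+\frac t2)+(\frac t2-A)$. The integral of
$(z+\frac t2)e^{-t(z+t/2)^2}$ tends to $0$ as $R\to\infty$, and it is
$\Oo(1+\sqrt t)$ uniformly in $R\geq1$. Therefore
$$
\lim_{R\to\infty}\int_{-R}^RG\,dz\;=\;\sqrt\pi\int_0^\infty t^{-1/2}
\bigl(\tfrac t2-A\bigr)\,e^{-\xi t-t^3/12}\,dt\;=\;0
$$
by \eqref{eq-A}. This says that $\partial_\theta F$ has mean zero.

\vspace{.1cm}

{\it Bounds.} The function $u=\partial_yF$ solves $a\,\partial_yu+bu=f$, with
$$
a=\tfrac12D(0)\,p_X^2\;,\qquad b=p_Y+\tfrac12D(0)\,p_X\,\partial_yp_X\;,\qquad
f=\sigma A/s-\Ll\log|x|\;.
$$
All derivatives of $a,b,f$ are uniformly bounded, and in the elliptic regime
$\|f\|_{C^4}\lesssim\delta^2$. Also $a+|b|\geq c$. Indeed, in the elliptic regime
$p_Y=1$. In the edge regime, if $p_X$ is small then $\delta/J$ or $\cos^2\theta$ is
small, and in either case $|p_Y|\geq\frac13$. By Lemma~\ref{lem-ode} it remains to
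bound $\|u\|_\infty$. Fix a small $\delta_0>0$.

If $\delta\geq\delta_0$, then $\xi$ and $s/\sigma$ range over compact subsets of $\RR$
and $(0,\infty)$. So $u$ is bounded by \eqref{eq-ric} and the continuity established
above. If $\delta<\delta_0$ in the elliptic regime, then $b\geq\frac12$, and hence
$\|u\|_\infty\lesssim\delta^2$.

In the remaining case $\zeta=-s^2$ and $\chi=-\cos2\theta$. Put $\kappa=s/\sigma$, so
that $\xi=-\kappa^2$ and $\delta$ is a constant multiple of $\kappa^{-3/2}$. We have
$|b|\geq\frac12$ except where $|\cos2\theta|\lesssim\delta$. This exceptional set
consists of two intervals around $\theta=\pm\frac\pi4$, of bounded length in $y$, on
which $a\geq c$. At a maximum of $|u|$ outside them, $|u|\leq2\|f\|_\infty$. By
Gronwall's inequality, it therefore suffices to bound $u$ at $\theta=\pm\frac\pi4$.
There $J=\delta$ and $z=\mp\kappa$, so $|u|\leq\delta(1+2\kappa|G(\mp\kappa)|)$ by
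\eqref{eq-ric}. Thus we must show that $|G(\pm\kappa)|\lesssim\sqrt\kappa$.

Since $P(\kappa+t)-P(\kappa)\geq\kappa t^2$ and $A\lesssim\kappa$, the bound at
$+\kappa$ follows directly from \eqref{eq-G}. For $-\kappa$ we use three classical
facts \cite[\S\S9.5, 9.7, 9.11]{DLMF}. First, along a contour from
$\infty e^{2\pi i/3}$ to $+\infty$ one has $\int e^{-P}=\pi(\Bi-i\Ai)(-\xi)$. Second,
$$
\Ai^2(-\xi)+\Bi^2(-\xi)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{-\xi t-t^3/12}\,dt\;.
$$
Third, the logarithmic derivative $\Lambda$ of $\Bi-i\Ai$ at $\kappa^2$ is
$\Oo(\kappa)$ for large $\kappa$. The first two facts imply that
$\int(w-\Lambda)e^{-P(w)}dw=0$ along the contour, and that $\re\Lambda=A$. Hence
$$
G(-\kappa)\;=\;\re\int_{-\kappa}^{-\kappa+\infty e^{2\pi i/3}}
(w-\Lambda)\,e^{P(-\kappa)-P(w)}\,dw\;.
$$
On the ray $w=-\kappa+te^{2\pi i/3}$ one has
$\re(P(w)-P(-\kappa))=\kappa t^2/2+t^3/3$. So
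$|G(-\kappa)|\lesssim\int_0^\infty(\kappa+t)e^{-\kappa t^2/2}dt\lesssim\sqrt\kappa$. \qed

\section{Application to the band center and the band edges}
\label{sec-appl}

Theorem~\ref{theo-main}(ii) follows from the next statement, which will also be the
input for localization.

\begin{proposi}
\label{prop-growth}
Suppose $D(0)>0$. For $|E|\leq2+\lambda$, $x_0\neq0$, $n_0\geq0$ and $N\geq1$, almost
surely
$$
\Bigl|\,\EE_{n_0}\log\frac{|x_{n_0+N}|}{|x_{n_0}|}-N\,\Gamma_\lambda(E)\Bigr|\;\leq\;
C\,N\mu^{2+\beta}+C_\lambda\;.
$$
\end{proposi}

\pf We have to show that $\hat\gamma=\Gamma_\lambda(E)+\Oo(\mu^{2+\beta})$. Put
$\eta=E/\lambda^2$. There are four cases.

\vspace{.1cm}

{\it Elliptic regime, $\mu\leq k\leq\frac\pi2-\mu$.} Here $|\sin2k|\gtrsim\mu$,
$\delta^2\lesssim\mu$ and $B(\eta)=1+\Oo(\mu)$. The claim follows from
\eqref{eq-thouless} and \eqref{eq-Aell}.

\vspace{.1cm}

{\it Elliptic regime, $k=\frac\pi2-\vartheta$ with $0\leq\vartheta\leq\mu$.} Here
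$\vartheta=\frac12\mu^2\eta+\Oo(\vartheta^3)$. Put $\varrho=\min\{1,\mu^2/\vartheta\}$, so
that $\vartheta^{\beta/2}\varrho\leq\mu^\beta$ and $\vartheta^2\varrho\leq\mu^3$. By
\eqref{eq-osc}, $I(e^{2i\theta})=\Oo(\mu^2)$ and $I(e^{4i\theta})=\Oo(\varrho)$. By
Lemma~\ref{lem-d}, ${\rm Im}\,d(2k)=\Oo(\vartheta^{\beta/2})$. So \eqref{eq-master} with
$F=0$ and \eqref{eq-Klog} give
$$
\hat\gamma\;=\;\tfrac18\,\mu^2D(2k)\,I(1+\cos4\theta)+\Oo(\mu^{2+\beta})\;.
$$
By \eqref{eq-Aell}, it remains to show that $I(1+\cos4\theta)=B(\eta)+\Oo(\mu^\beta)$.

Take $F$ from Lemma~\ref{lem-center}, so that $\|F\|\lesssim\varrho$. As $F$ is
$\frac\pi2$-periodic,
$$
F-F(\cdot-k)=F-F(\cdot+\vartheta)=-\tfrac12\mu^2\eta\,F'+\Oo(\mu^3)\;.
$$
By \eqref{eq-Kcont}, $\Kk_k\Xx F=\Kk_{\pi/2}\Xx F+\Oo(\mu^\beta)$. The two terms of
$\Xx F=\frac12F'+\frac12\cos2\theta\,F'$ contain only the harmonics $e^{2im\theta}$ with
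$m$ even and $m$ odd, respectively. Hence
\begin{align*}
\Kk_{\pi/2}\Xx F&=\tfrac14\cos^2\theta\,\bigl(D(0)F''+D(\pi)(\cos2\theta\,F')'\bigr)\\
&=\tfrac18\bigl(D(0)F''+D(\pi)(\cos2\theta\,\partial_\theta)^2F\bigr)+f\;,
\end{align*}
where $f(\theta+\frac\pi2)=-f(\theta)$ and $\|f\|_{C^1}\lesssim1$. Since
$\theta_{n+1}=\theta_n+\frac\pi2+\Oo(\mu)$, shift invariance gives $I(f)=\Oo(\mu)$. Now
\eqref{eq-master0} says that $I(\Ll_\eta F)=\Oo(\mu^\beta)$, as required.

\vspace{.1cm}

{\it Elliptic regime, $k\leq\mu$.} Take $F$ from Lemma~\ref{lem-edge}. Note that
$k\delta^2\lesssim\mu^2$ and $\delta\leq1$, so $k^{\beta/2}\delta^2\lesssim\mu^\beta$. We have
$$
F-F(\cdot-k)=s\,\Yy\Phi+\Oo(k^2\delta^2)=s\,\Yy\Phi+\Oo(\mu^3)\;,\qquad
\mu^2\Kk_0\Xx\Phi=\tfrac12D(0)\,s\,\delta^2\Xx^2\Phi\;.
$$
The two main terms add up to $s\Ll\Phi=\sigma A(\xi)$. By \eqref{eq-Kcont},
$(\Kk_k-\Kk_0)\Xx F=\Oo(\mu^\beta)$. By \eqref{eq-Klog}, \eqref{eq-osc} and
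Lemma~\ref{lem-d},
$$
I\bigl((\Kk_k-\Kk_0)\Xx\log|x|\bigr)=\tfrac18\bigl(D(2k)-D(0)\bigr)+\Oo(k^{\beta/2}\delta^2)\;.
$$
So \eqref{eq-master}, and then \eqref{eq-Aell}, give
$$
\hat\gamma=\sigma A(\xi)+\tfrac18\mu^2\bigl(D(2k)-D(0)\bigr)+\Oo(\mu^{2+\beta})
=\frac{D(2k)}{D(0)}\,\sigma A(\xi)+\Oo(\mu^{2+\beta})\;.
$$
As $B(\eta)=1+\Oo(\lambda^2)$, this is the claim.

\vspace{.1cm}

{\it Edge regime.} Take $\Phi$ from Lemma~\ref{lem-edge}, and let $h=\delta\Xx\Phi$. The
functions $h$ and $\Yy\Phi$ are bounded in $C^3$ as functions of $y$. Hence
$$
\Phi(x_{n+1})-\Phi(x_n)=\mu V_nh(y_n)+\tfrac12\mu^2V_n^2(ph')(y_n)+
\mu^2\,\Yy\Phi(y_n)+\Oo(\mu^3)\;.
$$
The oscillation of $F$ is at most $C_\lambda$, and $\mu^2=s$. So
Proposition~\ref{prop-key} gives
$$
\hat\gamma=s\,I(\Ll\Phi)+\Oo(\mu^{2+\beta})=\sigma A(\xi)+\Oo(\mu^{2+\beta})\;.
$$
Finally $\sigma A(\xi)\lesssim\mu^2$ and $k\lesssim\mu^2$, so that
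$D(2k)/D(0)=1+\Oo(\mu^\beta)$, while $B(\eta)=1+\Oo(\lambda^2)$. \qed

\section{Bound on the quantum dynamics}
\label{sec-loc}

We now prove Theorem~\ref{theo-loc}. The passage from large deviations to
localization follows a well-known pattern \cite{BS,JZ,GZ,ADZ2}. Independence of
distant boxes is replaced here by a large deviation bound that holds conditionally on
the past. Fix a small $\lambda$. In this section constants may depend on $\lambda$,
but they are uniform in $|E|\leq2+\lambda$. Write $\gamma=\gamma_\lambda(E)$ and
$T(n,N)=T_{n+N-1}\cdots T_n$. Since $\min D>0$, there is $\gamma_0>0$ with
$\Gamma_\lambda(E)-C\mu^{2+\beta}\geq2\gamma_0$ in Proposition~\ref{prop-growth}. In
particular $\gamma\geq2\gamma_0$.

\begin{lemma}
\label{lem-ldt}
For every $\eps>0$ there are $C,c>0$ such that, for $n\geq n_0$ and $N\geq1$, almost surely
$$
\PP_{n_0}\bigl(\,|\log\|T(n,N)\|-N\gamma|>\eps N\bigr)\;\leq\;C\,e^{-cN}\;.
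$$
\end{lemma}

\pf For $n\geq0$ let $\Xi(n,N)=\log(|x_{n+N}|/|x_n|)$. This is a sum of $N$ bounded
Lipschitz functions of $(\theta_m,V_m)$. By Lemma~\ref{lem-var} and \eqref{eq-ql}, it
differs from an $\Ff_{\leq n+N}$-measurable variable by at most a constant $C_1$,
independent of $N$. Suppose that, for some $N_1$ and all $n$,
$$
\gamma_-\;\leq\;N_1^{-1}\,\EE_n\Xi(n,N_1)\;\leq\;\gamma_+\;.
$$
Azuma's inequality, applied to the approximants on consecutive blocks of length
$N_1$, then gives
\begin{equation}
\label{eq-azuma}
\PP_n\Bigl({\rm dist}\bigl(N^{-1}\Xi(n,N),[\gamma_-,\gamma_+]\bigr)>
\eps+2C_1/N_1\Bigr)\;\leq\;C\,e^{-cN}\;,
\end{equation}
with constants depending on $\eps$ and $N_1$. By Proposition~\ref{prop-growth} we may
take $\gamma_-=\gamma_0$ and $N_1$ large. Hence
$\PP_n(\Xi(n,N)\leq\gamma_0N/2)\leq Ce^{-cN}$.

The same bound holds for the growth $\Xi'$ of a second orbit, started at time $n$ in
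any deterministic direction. As the determinants equal $1$,
$$
|\sin(\theta_{n+j}-\theta'_{n+j})|\leq e^{-\Xi(n,j)-\Xi'(n,j)}\;.
$$
So the left side has conditional mean $\Oo(e^{-cj})$, and therefore
$\EE_n|\Xi(n,N)-\Xi'(n,N)|\leq C$ for all $N$. Averaging over the direction of the
second orbit yields
\begin{equation}
\label{eq-norm}
\EE_n\Xi(n,N)=\EE_n\log\|T(n,N)\|+\Oo(1)\;.
\end{equation}
Next remove the first $g=\lceil\sqrt N\rceil$ factors of $T(n,N)$, which changes the
logarithm of the norm by $\Oo(g)$. In the remaining product $T$, freeze the
coordinates before $n+g$, and call the result $T'$. The $j$th factors of $T$ and $T'$
differ by $\Oo(r^j)$, and all factors and their inverses have norm $1+\Oo(\mu)$.
Telescoping gives $\|T^{-1}T'\|\leq1+C\sum_j(1+C\mu)^{2j}r^j\leq C$, and likewise with
$T$ and $T'$ exchanged. So $\log\|T'\|=\log\|T\|+\Oo(1)$. Now \eqref{eq-mix} and
\eqref{eq-norm} imply
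$$
\EE_n\Xi(n,N)=\EE\log\|T(0,N)\|+\Oo(g+Ng^{-\alpha})\;.
$$
Summing over many consecutive blocks and using \eqref{eq-norm} again, we find that
$\EE\log\|T(0,N)\|=N\gamma+o(N)$ uniformly. Thus \eqref{eq-azuma} holds with
$\gamma_\pm=\gamma\pm\eps$ and arbitrarily large $N_1$. Applying it to the two basis
vectors proves the lemma for $n=n_0=0$. The general case follows by stationarity and
the tower property. \qed

\noindent{\bf Proof} of Theorem~\ref{theo-loc}. Let $n$ be large and
$\ell=\lfloor n/4\rfloor$. Call $(j,E)$ {\it $\eps$-good} for a potential $W$ if, for one
of the four intervals $\Lambda=[j-\ell+i,j+\ell-i']$ with $i,i'\in\{0,1\}$, the
resolvent $G_\Lambda$ at $E$ of the restricted operator exists and satisfies
$$
\|G_\Lambda\|_{\rm HS}\leq e^{\eps\ell}\;,\qquad
|G_\Lambda(j,m)|\leq e^{-\eps\ell}\quad\mbox{for both endpoints $m$ of $\Lambda$}\;.
$$
Suppose that this holds, that $\psi$ solves the eigenvalue equation for $\lambda V$ at
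energy $E'$, and that $|E-E'|+\max_\Lambda|W-\lambda V|\leq e^{-2\eps\ell}$. Applying
$G_\Lambda$ to the equation gives
\begin{equation}
\label{eq-good}
|\psi(j)|\;\leq\;3\,e^{-\eps\ell}\,\Bigl(\sum_{|m-j|\leq\ell+1}|\psi(m)|^2\Bigr)^{1/2}\;.
\end{equation}

Fix $E$ and $\eps'>0$. By Lemma~\ref{lem-ldt}, the following holds outside an event of
$\PP_{n_0}$-probability $Ce^{-c\ell}$, for any $n_0\leq j-\ell$. The transfer matrix
over $[j-\ell,j+\ell]$ has norm at least $e^{2\gamma\ell-\eps'\ell}$, and the one over
each subinterval $K$ has norm at most $e^{\gamma|K|+\eps'\ell}$. In the original basis,
the entries of the former are, up to sign, the determinants $\det(E-H_\Lambda)$ of the
four intervals. For the interval with the largest determinant, Cramer's rule gives
$$
|G_\Lambda(m,m')|\leq C\,e^{3\eps'\ell-\gamma|m-m'|}\;.
$$
Take $\eps'=\eps/10$, with $\eps$ small compared to $\gamma_0$ and $|\log r|$. Then
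$(j,E)$ is $\eps$-good for $\lambda V$. By the resolvent identity it is also
$\eps$-good for every $W$ within $C_0r^\ell$ of $\lambda V$ on $\Lambda$.

We pass from fixed energies to all energies by counting intervals, in the spirit of
\cite{ETV}. Let $W$ be $\lambda V$ with the coordinates beyond $2\ell$ frozen, and fix
a small $\eps_1$. Let ${\cal B}$ be the set of $|E|\leq2+\lambda$ for which $(0,E)$ is not
$\eps_1$-good for $W$. It is $\Ff_{\leq2\ell}$-measurable, and its Lebesgue measure has
expectation at most $Ce^{-c_1\ell}$. So $|{\cal B}|\leq e^{-c_1\ell/2}$ outside an event of
probability $Ce^{-c_1\ell/2}$. The set ${\cal B}$ is defined by a bounded number of
polynomial inequalities of degree $\Oo(\ell)$, so it is a union of $\Oo(\ell)$
intervals. Consequently it meets only $\Oo(\ell)$ cells of a fixed partition of
$[-2-\lambda,2+\lambda]$ into intervals of length between $\frac12e^{-c_1\ell/2}$ and
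$e^{-c_1\ell/2}$.

Let $\eps_2=\min\{\eps_1,c_1/4\}$, and condition on $\Ff_{\leq2\ell}$. Since
$n-\ell\geq2\ell$, outside an event of probability $C\ell e^{-c\ell}$ the pair $(n,E)$
is $\eps_2$-good for $\lambda V$ at the midpoints $E$ of all these cells. On the
remaining event, every solution $\psi$ with energy in $[-2-\lambda,2+\lambda]$
satisfies \eqref{eq-good} with $\eps=\eps_2$, either at $j=0$ or at $j=n$. Sum over an
orthonormal eigenbasis of the restriction of $H_{\lambda,\omega}$ to a large box. The
Cauchy--Schwarz inequality gives
$$
\sum_\psi|\psi(0)\psi(n)|\;\leq\;6\,\sqrt{2\ell+3}\;e^{-\eps_2\ell}\;.
$$
Let $Q(m,n)\leq1$ be the total variation of the spectral measure of
$H_{\lambda,\omega}$ for the pair $|m\rangle,|n\rangle$. Total variation is lower
semicontinuous under weak convergence, so the same bound holds for $Q(0,n)$. By
stationarity and symmetry, $\EE\,Q(m,n)\leq Ce^{-c|n-m|}$. This implies the first claim.

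Almost surely, $\sum_ne^{c|n-m|/2}Q(m,n)<\infty$ for all $m$. By the RAGE theorem
\cite{AW} the spectrum is then pure point. Eigenvalues are simple, so each normalized
eigenfunction satisfies $|\psi(m)\psi(n)|\leq Q(m,n)$ and decays exponentially. \qed

\section{Optimality of the error term}
\label{sec-sharp}

\noindent{\bf Proof} of Theorem~\ref{theo-sharp}(i). Regrouping the factors in the
product of the $T_n$ gives a product of the independent matrices
$$
e^{vX}R_k\,e^{vX}=\begin{pmatrix}\cos k-v\sin k&-\sin k\\
\sin k+2v\cos k-v^2\sin k&\cos k-v\sin k\end{pmatrix},\qquad v=\mu\,\omega_n\;.
$$
In complex notation such a matrix acts by $x\mapsto ax+b\bar x$, where
$$
a=e^{ik}+\Oo(v)\;,\qquad b=i\bigl(v\cos k-\tfrac12v^2\sin k\bigr)\;,\qquad|a|^2=1+|b|^2\;.
$$
The logarithm of the length of the image of $e^{i\theta}$ is
$\frac12\log(1+|b|^2)+\re\log(1+\frac bae^{-2i\theta})$. The incoming phase $\theta$ is
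independent of $v$, and $v$ is centered. Hence
$\EE\,e^{2im\theta_{n+1}}=e^{2imk}\,\EE\,e^{2im\theta_n}+\Oo(\mu^2)$. For $m=1,2,3$ we have
$\sin mk\neq0$, so the time average of $\EE\,e^{2im\theta_n}$ is $\Oo(\mu^2)$. Also
$\EE(b/a)^m=\Oo(\mu^2)$ for these $m$. Expanding the logarithms, we obtain
$$
\gamma_\lambda=\tfrac12\,\EE|b|^2+\Oo(\mu^4)=\tfrac12\mu^2\cos^2k\;\EE(\omega_0^2)
-\tfrac12\mu^3\cos k\,\sin k\;\EE(\omega_0^3)+\Oo(\mu^4)\;.
$$
Since $D(2k)=4\cos^2k\;\EE(\omega_0^2)$, this is the stated formula. At these energies
$\Gamma_\lambda$ differs from its first term by $\Oo(\lambda^4)$, so any law with
$\EE(\omega_0^3)\neq0$ excludes $\beta>1$. \qed

\noindent{\bf Proof} of Theorem~\ref{theo-sharp}(ii). The idea is to give $D$ a peak that
is too narrow for the Lyapunov exponent to resolve. For large $\ell$, let
$V_n=\omega_n\in\{\pm1\}$ be the stationary Markov chain of order $\ell$ with
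$$
\EE_{n-1}V_n=m_n:=\ell^{-\alpha-1/2}\,{\rm sgn}(Z_n)\;,\qquad
Z_n=\sum_{j=1}^\ell\cos\bigl(\tfrac{\pi j}2\bigr)V_{n-j}\;,
$$
where ${\rm sgn}(0)=0$. It is unique, hence symmetric and centered. Given the past, the
law of the next $\ell$ symbols has relative entropy at most $\ell^{-2\alpha}$ with
respect to fair coin tossing. By Pinsker's inequality, the two laws are within
$\ell^{-\alpha}$ in total variation. Coupling block by block shows that the mixing
coefficient at distance $g$ is at most
$(2\ell^{-\alpha})^{\lceil g/\ell\rceil}\leq C_0g^{-\alpha}$, with $C_0$ independent of
$\ell$. In particular $\|D\|_\infty\lesssim1$ by Lemma~\ref{lem-d}.

The comparison with coin tossing also gives $\EE|Z_0|\gtrsim\sqrt\ell$. With
$K(\varphi)=\sum_{j=1}^\ell\cos(\frac{\pi j}2)\cos(j\varphi)$ it follows that
$$
\frac1{2\pi}\int_{-\pi}^\pi(D-1)\,K\,d\varphi\;=\;\EE(V_0Z_0)\;=\;\EE(m_0Z_0)\;\gtrsim\;\ell^{-\alpha}\;.
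$$
For any finite sequence $(a_t)_{t\geq1}$,
$$
\Bigl|\sum_ta_t\,\Cc(t)\Bigr|=\Bigl|\EE\Bigl(m_0\sum_ta_tV_{-t}\Bigr)\Bigr|
\lesssim\ell^{-\alpha-1/2}\,\|a\|_2\;.
$$
Hence $\|D-1\|_{L^2}\lesssim\ell^{-\alpha-1/2}$. Now $\|K\|_{L^1}\lesssim\log\ell$, and
$K$ is bounded at distance at least $\frac12$ from $\pm\frac\pi2$. So there is a $k$ with
$|2k-\frac\pi2|\leq\frac12$ and
$$
|D(2k)-1|\;\gtrsim\;\ell^{-\alpha}/\log\ell\;.
$$
On the other hand, at this energy $V_n^2=1$ gives
$$
\log\frac{|x_{n+1}|}{|x_n|}=\mu V_n\sin\theta_n\cos\theta_n+
\tfrac12\mu^2\cos^2\theta_n\cos2\theta_n+\Oo(\mu^3)\;.
$$
As $\theta_n$ is $\Ff_{\leq n-1}$-measurable, the first term has mean
$\Oo(\mu\ell^{-\alpha-1/2})$. As $\theta_{n+1}=\theta_n+k+\Oo(\mu)$, the time averages of
$e^{2i\theta_n}$ and $e^{4i\theta_n}$ are $\Oo(\mu)$. Therefore
$$
\gamma_\lambda=\tfrac18\mu^2+\Oo\bigl(\mu^3+\mu\,\ell^{-\alpha-1/2}\bigr)\;.
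$$
Choose $\lambda$ so that $\mu=\ell^{-1/2}\log^2\ell$. Since $\alpha<\frac12$, the last error
is $o(\mu^2\ell^{-\alpha}/\log\ell)$. Consequently
$$
\bigl|\gamma_\lambda-\tfrac18\mu^2D(2k)\bigr|\;\gtrsim\;\mu^2\ell^{-\alpha}/\log\ell\;.
$$
For $\beta>2\alpha$, this contradicts \eqref{eq-bulk} as $\ell\to\infty$. \qed

\end{document}
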